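\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\defin}{\textbf}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Jfix}{J_{\operatorname{fix}}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\jJ}{{\mathcal J}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\vV}{{\mathcal V}}
\newcommand{\wW}{{\mathcal W}}
\newcommand{\xX}{{\mathcal X}}
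\newcommand{\bD}{\mathbf{D}}
\newcommand{\dbar}{\bar{\partial}}

\numberwithin{equation}{section}

\title[A short proof of transversality for unbranched covers]{A short proof of
generic transversality for unbranched covers of pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q65; Secondary 53D45}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gerig and Wendl that, for a generic
almost complex structure, the unbranched covers of simple closed
pseudoholomorphic curves of index zero are Fredholm regular.  The normal bundle
of such a curve is smoothly isomorphic to a sum of square roots of the canonical
bundle.  It therefore carries an operator, due to Lee and Parker, which is
invertible on every cover by Stokes' theorem.  On a given cover, the line segment
from the normal Cauchy-Riemann operator to this model contains only finitely many
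noninvertible operators.  The proof treats all dimensions, and both tame and
compatible structures, at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The most direct way to make a moduli space of $J$-holomorphic curves smooth is
to perturb~$J$.  The textbook argument for this needs a point at which the curve
is injective, so it says nothing about multiple covers, where a perturbation
looks the same on every sheet.  Taubes \cite{Tau96a,Tau96b} showed that
transversality can nevertheless be achieved for unbranched covers of embedded
index~$0$ tori in dimension four.  Gerig and Wendl \cite{GW17} extended this to
every genus and every dimension, and applied it to the Gromov-Witten invariants
of symplectic $4$-manifolds.  Our purpose is to give a simpler proof of their
theorem.

We know of two earlier proofs.  The one in \cite{GW17} follows Taubes in adding
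a term $\tau B$ to the normal Cauchy-Riemann operator, with $B$ an antilinear
bundle isomorphism.  A Weitzenb\"ock formula gives invertibility for
large~$\tau$, and analytic dependence on $\tau$ then gives it for small
$\tau \ne 0$.  In higher rank the formula requires $B$ to be symmetric, which is
arranged by obstruction theory, and double points need separate treatment
because $B$ may not vanish anywhere.  The second proof is Wendl's \cite{Wen23};
see also Doan and Walpuski \cite{DW23}.  It yields much more, including
super-rigidity in dimensions above four, but it rests on a stratification of the
space of covers by representation-theoretic data and on a difficult
verification of Petri's condition.

Our observation is that the analytic step needs just \emph{one} operator on the
normal bundle whose pullback is invertible.  This operator need not be related to
the given one, since any two Cauchy-Riemann type operators on a bundle are joined
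by a line segment.  We may thus forget the given operator, split the bundle
smoothly into line bundles, and write down a model on each summand.  No
Weitzenb\"ock formula, large parameter or symmetric isomorphism is needed.
Since invertibility survives $L^p$-small changes of the coefficients, the
perturbation can also be switched off near the self-intersections of the curve.

The model is not new.  It is the operator of Lee and Parker on a theta
characteristic, and Lemma~\ref{lemma:model} is a case of their vanishing theorem
(\cite[Proposition~8.6]{LP07}, \cite[\S 4]{LP12}).  The closest use of it to ours
is by Ionel and Parker \cite[\S 3]{IP18}.  They build their ``elementary
clusters'' in dimension six from two copies of it, and study the wall crossing
that occurs as $J$ is deformed toward such a cluster.  The passage from one value
of a parameter to almost all values is Taubes's idea, and prescribing the normal
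operator through the normal derivative of $J$ follows \cite[\S 3]{GW17} and
\cite[\S 6]{Wen23}.  What we add is the way these ideas are combined in
\S\ref{sec:linear}, together with a Baire category argument that needs no
exhaustion of the moduli space by compact sets.

\subsection{The main result}
\label{sec:main}

Let $(M,\Jfix)$ be an almost complex manifold of dimension $2n \ge 4$, and let
$\uU \subset M$ be open with compact closure.  Throughout, $\jJ$ denotes one of
the following spaces of smooth almost complex structures equal to $\Jfix$ on
$M \setminus \uU$, with the $C^\infty$-topology:
\begin{itemize}
\item all of them;
\item those that are $\omega$-tame, where $\omega$ is a symplectic form
taming~$\Jfix$;
\item those that are $\omega$-compatible, where $\omega$ is a symplectic form
compatible with~$\Jfix$.
\end{itemize}
Each is separable and completely metrizable.  A \defin{Baire subset} is a
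countable intersection of open dense sets.

All curves $u : (\Sigma,j) \to (M,J)$ have smooth, closed and connected domains.
A curve is \defin{simple} if it is nonconstant and does not factor through a
holomorphic map of Riemann surfaces of degree greater than one.  Its
\defin{index} is
$$
\ind(u) = (n-3)\chi(\Sigma) + 2c_1(u^*TM),
$$
and it is \defin{Fredholm regular} if the moduli space of unparametrized curves
is cut out transversely at~$u$; see (S2) in \S\ref{sec:technical} for the form in
which we use this.  An \defin{unbranched cover} is a holomorphic covering map
$\varphi : (\widetilde{\Sigma},\tilde{\jmath}) \to (\Sigma,j)$ of closed
connected Riemann surfaces.

\begin{thm}
\label{thm:main}
There is a Baire subset $\jJ_\reg \subset \jJ$ with the following property.  If
$J \in \jJ_\reg$ and $u$ is a simple $J$-holomorphic curve of index~$0$ with
image in~$\uU$, then $u \circ \varphi$ is Fredholm regular for every unbranched
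cover $\varphi$ of the domain of~$u$.
\end{thm}

\begin{remark}
This contains both statements of \cite[Theorem~1.3]{GW17}.  In the compatible
case that theorem assumes $u$ to be embedded, a hypothesis we do not need.  It
was first removed in \cite[Theorem~B]{Wen23}, which also allows positive index
and curves that merely meet~$\uU$.  We do not treat those two extensions.
\end{remark}

\subsection{Outline of the paper}

In \S\ref{sec:proof} we describe the model operator and deduce
Theorem~\ref{thm:main} from two propositions, which are proved in
\S\ref{sec:nonlinear} and~\S\ref{sec:linear}.  Besides linear elliptic theory and
the topology of bundles over surfaces, we quote three standard facts about
holomorphic curves, stated in \S\ref{sec:technical}.  The appendix records the
routine proof of the form of the implicit function theorem that we use.

\subsection*{Conventions}

A \defin{Cauchy-Riemann type operator} on a complex vector bundle
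$E \to (\Sigma,j)$ is a real-linear map
$\bD : \Gamma(E) \to \Omega^{0,1}(\Sigma,E)$ with
$\bD(f\eta) = (\dbar f)\eta + f\,\bD\eta$ for real functions~$f$, where
$\dbar f = df + i\,df \circ j$.  The difference of two such operators is a
\defin{zeroth-order term}, by which we mean a smooth real-linear bundle map
$E \to \Lambda^{0,1}T^*\Sigma \otimes_\CC E$.  We fix $p > 2$ and regard $\bD$ as
a map $W^{1,p} \to L^p$.  It is Fredholm, its kernel consists of smooth sections,
and if $E$ has complex rank $m$, its real index is
\begin{equation}
\label{eqn:RR}
\ind(\bD) = m\chi(\Sigma) + 2c_1(E).
\end{equation}
An unbranched cover $\varphi$ is a local biholomorphism, so operators and
zeroth-order terms pull back along it, and
$\ind(\varphi^*\bD) = \deg(\varphi) \ind(\bD)$.

\section{The main argument}
\label{sec:proof}

\subsection{A model operator on a spin curve}
\label{sec:model}

\begin{lemma}
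\label{lemma:model}
Every closed connected Riemann surface $(\Sigma,j)$ of genus $g$ carries a
complex line bundle $L$ of degree $g-1$ with a Cauchy-Riemann type operator
$\bD_L$ such that $\varphi^*\bD_L$ is injective for every unbranched
cover~$\varphi$.
\end{lemma}
\begin{proof}
The canonical bundle $K = \Lambda^{1,0}T^*\Sigma$ has even degree $2g-2$, so it
has a holomorphic square root~$L$ (see e.g.~\cite{Ati71}).  Thus the product
$\xi\eta$ of two sections of $L$ is a $(1,0)$-form, and we have a nondegenerate
pairing of complex line bundles
$$
(\Lambda^{0,1}T^*\Sigma \otimes L) \times L \to \Lambda^2 T^*\Sigma \otimes \CC,
\qquad (\alpha \otimes \xi) \cdot \eta := \alpha \wedge (\xi\eta).
$$
Let $\dbar_L$ be the Cauchy-Riemann operator of the holomorphic structure.  If
$\eta = fe$ for a local holomorphic frame~$e$, then $e^2$ is a closed
$(1,0)$-form, so
$$
d(\eta^2) = 2f\,df \wedge e^2 = f\,\dbar f \wedge e^2 = (\dbar_L\eta) \cdot \eta.
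$$
Choose an area form $\sigma$ on $\Sigma$ and a Hermitian metric on~$L$,
antilinear in its first argument.  Define a zeroth-order term $B$ by requiring
$(B\eta) \cdot \xi = \langle \eta,\xi \rangle\,\sigma$ for all~$\xi$, and set
$\bD_L := \dbar_L + B$.  Then
$$
(\bD_L\eta) \cdot \eta = d(\eta^2) + |\eta|^2\,\sigma.
$$
This identity is local, so it also holds for the pulled back data on any
unbranched cover.  If $(\varphi^*\bD_L)\eta = 0$, Stokes' theorem gives
$\int_{\widetilde{\Sigma}} |\eta|^2\,\varphi^*\sigma = 0$, hence $\eta = 0$.
\end{proof}

\subsection{Two technical results}
\label{sec:technical}

For a $J$-holomorphic curve $u$ and any symmetric connection $\nabla$ on~$M$, the
linearized Cauchy-Riemann operator on $u^*TM$ is
\begin{equation}
\label{eqn:Du}
\bD_u\eta = \nabla\eta + J \circ \nabla\eta \circ j +
(\nabla_\eta J) \circ du \circ j.
\end{equation}
If $u$ is nonconstant, $\bD_u$ preserves the complex line subbundle
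$T_u \subset u^*TM$ that extends $\im du$ across the critical points.  It thus
induces the \defin{normal operator} $\bD_u^N$, a Cauchy-Riemann type operator on
$N_u := u^*TM / T_u$.  The construction is local, so
$\bD^N_{u \circ \varphi} = \varphi^*\bD_u^N$ for unbranched covers.  We use the
following standard facts.

\begin{enumerate}
\item[(S1)] For $J$ in a Baire subset of~$\jJ$, all simple $J$-holomorphic
curves with image in $\uU$ are Fredholm regular
(\cite[Chapter~4]{Wen14}; cf.~\cite[Chapter~3]{MS12}).
\item[(S2)] A nonconstant curve $u$ is Fredholm regular if and only if $\bD_u^N$
is surjective.  Moreover $\ind(\bD_u^N) = \ind(u) - 2Z(du)$, where $Z(du)$ counts
the critical points of $u$ with their positive multiplicities
\cite[\S 3]{Wen10}.
\item[(S3)] If $u$ is simple and immersed, then the set
$Z_u := \{ z \in \Sigma \ |\ u^{-1}(u(z)) \ne \{z\} \}$ is finite
\cite[Proposition~2.5.1]{MS12}.
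\end{enumerate}

The first of our two propositions says that the normal operator can be changed
at will away from~$Z_u$.

\begin{prop}
\label{prop:nonlinear}
Let $J \in \jJ$, let $u$ be a simple immersed $J$-holomorphic curve with image
in~$\uU$, and let $A$ be a zeroth-order term on $N_u$ that vanishes near~$Z_u$.
Then there is a smooth family $\{J_\tau \in \jJ\}_{|\tau| < \epsilon}$ with
$J_0 = J$, such that $J_\tau = J$ at every point of $u(\Sigma)$ and the normal
operator of $u$ with respect to $J_\tau$ is $\bD_u^N + \tau A$.
\end{prop}

The second supplies a good choice of~$A$.

\begin{prop}
\label{prop:linear}
Let $\bD$ be a Cauchy-Riemann type operator of index~$0$ on
$E \to (\Sigma,j)$, let $\varphi$ be an unbranched cover of $(\Sigma,j)$, and let
$Z \subset \Sigma$ be finite.  Then there is a zeroth-order term $A$ vanishing
near $Z$ such that $\varphi^*(\bD + \tau A)$ is invertible for all but finitely
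many $\tau \in [0,1]$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:Baire}

Fix a closed connected orientable surface~$\Sigma$.  Let $\xX$ be the set of
triples $(J,j,u)$ such that $J \in \jJ$ and $u : (\Sigma,j) \to (M,J)$ is a
simple immersed curve with image in $\uU$ for which $\bD_u^N$ is invertible.
With the $C^\infty$-topology, $\xX$ is a separable metrizable space.  Write
$\pi(J,j,u) := J$.  By the implicit function theorem, such curves depend
continuously on~$J$, in the following sense (see Appendix~\ref{sec:IFT}).

\begin{lemma}
\label{lemma:IFT}
Every point of $\xX$ has an open neighborhood $\vV$ with this property: if
$(J_k,j_k,u_k)$ and $(J,j,u)$ lie in $\vV$ and $J_k \to J$, then
$(j_k,u_k) \to (j,u)$ after reparametrization by diffeomorphisms of~$\Sigma$.
\end{lemma}

For $d \in \NN$, let $\bB_d \subset \xX$ be the set of triples for which
$u \circ \varphi$ fails to be Fredholm regular for some unbranched cover
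$\varphi$ of degree~$d$.  This set is invariant under reparametrization.

\textsl{Step~1: $\bB_d$ is closed and nowhere dense in~$\xX$.}
Let $\varphi : \widetilde{\Sigma} \to \Sigma$ be a connected smooth covering of
degree~$d$.  For each $j$, it is holomorphic with respect to exactly one complex
structure on~$\widetilde{\Sigma}$, namely~$\varphi^*j$.  Let
$\gG_\varphi \subset \xX$ be the set of triples for which the index~$0$ operator
$\varphi^*\bD_u^N$ is invertible.  By (S2), this is equivalent to regularity of
$u \circ \varphi$.  The set $\gG_\varphi$ is open, because the coefficients of
the operator depend continuously on the triple.

It is also dense.  Given $(J,j,u) \in \xX$, the set $Z_u$ is finite by (S3).
Apply Proposition~\ref{prop:linear} to $\bD_u^N$, $\varphi$ and~$Z_u$, and then
apply Proposition~\ref{prop:nonlinear} to the resulting term~$A$.  For all small
$\tau > 0$, both $\bD_u^N + \tau A$ and its pullback are invertible.  Hence
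$(J_\tau,j,u) \in \gG_\varphi$, and this triple tends to $(J,j,u)$ as
$\tau \to 0$.

Since $\pi_1(\Sigma)$ is finitely generated, there are only finitely many
coverings of degree $d$ up to isomorphism.  The complement of $\bB_d$ is
therefore a finite intersection of open dense sets.

\textsl{Step~2: for $\vV$ as in Lemma~\ref{lemma:IFT}, the set
$\pi(\bB_d \cap \vV)$ is nowhere dense in~$\jJ$.}
Suppose its closure contains a nonempty open set~$\oO$.  Then
$\vV \cap \pi^{-1}(\oO)$ is open and nonempty, so by Step~1 it contains a triple
$(J,j,u) \notin \bB_d$.  As $J \in \oO$, there are triples
$(J_k,j_k,u_k) \in \bB_d \cap \vV$ with $J_k \to J$.  By Lemma~\ref{lemma:IFT},
they converge to $(J,j,u)$ after reparametrization.  This is impossible, since
$\bB_d$ is closed.

\textsl{Step~3: conclusion.}
For one surface $\Sigma$ of each genus, cover $\xX$ by countably many of the
neighborhoods~$\vV$.  Remove from the Baire subset in (S1) the closures of the
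countably many sets $\pi(\bB_d \cap \vV)$.  By Step~2, what remains is a Baire
subset~$\jJ_\reg$.  If $J \in \jJ_\reg$ and $u$ is a simple index~$0$ curve with
image in~$\uU$, then $\bD_u^N$ is surjective by (S1) and~(S2).  Its index
$-2Z(du)$ is then nonnegative, so $u$ is immersed and $\bD_u^N$ is invertible.
Thus $(J,j,u)$ belongs to~$\xX$, and by construction it lies in no~$\bB_d$.
\qed

\section{Prescribing the normal operator}
\label{sec:nonlinear}

We prove Proposition~\ref{prop:nonlinear}.  Choose a $J$-invariant Riemannian
metric $h$ on~$M$, taking $h = \omega(\cdot,J\cdot)$ in the compatible case, and
identify $N_u$ with the orthogonal complement of~$T_u$.  Let
$\sS \subset \End_\RR(TM)$ be the bundle of $h$-symmetric endomorphisms that
anticommute with~$J$.

For $z \in \Sigma$ and $\eta \in (N_u)_z$, define an endomorphism $a_\eta$ of
$T_{u(z)}M$ by $a_\eta \circ du = A\eta$ and $a_\eta|_{N_u} = 0$.  It is
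antilinear with values in~$N_u$, so its transpose $a_\eta^{\mathsf T}$ is
antilinear and vanishes on~$T_u$.  Hence
$$
s_\eta := a_\eta + a_\eta^{\mathsf T} \in \sS_{u(z)}
\qquad\text{satisfies}\qquad s_\eta \circ du = A\eta,
$$
and it depends real-linearly on~$\eta$.

The map $u$ embeds $\Sigma \setminus Z_u$ as a closed submanifold $C$ of the open
set $\uU \setminus u(Z_u)$.  Use the exponential map to identify a tubular
neighborhood of $C$ in this open set with a neighborhood of the zero-section in
$N_u|_{\Sigma \setminus Z_u}$, and identify $\sS$ there with the pullback
of~$\sS|_C$.  Then $\eta \mapsto s_\eta$ is a section of $\sS$ over the tube.
Multiply it by a function that has compact support in the tube and equals $1$
near the compact set $u(\supp A)$.  Extending by zero, we obtain
$S \in \Gamma(\sS)$ with compact support in $\uU$ such that
$$
S = 0 \text{ along $u$}, \qquad
\nabla_\eta S = s_\eta \text{ for all $\eta \in N_u$}.
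$$

Set $J_\tau := J e^{\tau S}$.  Since $S$ anticommutes with~$J$, we have
$J_\tau^2 = J^2 e^{-\tau S} e^{\tau S} = -1$.  If $J$ is tame, so is $J_\tau$ for
small~$\tau$.  In the compatible case,
$\omega(\cdot,J_\tau\cdot) = h(\cdot,e^{\tau S}\cdot)$ is symmetric and positive
definite.  Thus $J_\tau \in \jJ$ in every case.  Along $u$ we have $J_\tau = J$
and $\nabla_\eta J_\tau = \nabla_\eta J + \tau J s_\eta$ for $\eta \in N_u$.  By
\eqref{eqn:Du}, replacing $J$ with $J_\tau$ therefore adds to $\bD_u\eta$ the
term
$$
\tau J s_\eta \circ du \circ j = \tau J s_\eta J \circ du
= \tau s_\eta \circ du = \tau A\eta.
$$
This takes values in~$N_u$, so the new normal operator is $\bD_u^N + \tau A$.
\qed

\section{Invertibility on a cover}
\label{sec:linear}

We prove Proposition~\ref{prop:linear}.  A tilde will denote pullback
by~$\varphi$.  All operators below have index~$0$, so they are invertible
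whenever they are injective.

\textsl{Step~1: one invertible operator.}
Let $m$ be the rank of $E$ and $g$ the genus of~$\Sigma$.  By \eqref{eqn:RR}, the
condition $\ind(\bD) = 0$ means $c_1(E) = m(g-1)$.  Smooth complex vector bundles
over $\Sigma$ are classified by rank and degree, so $E$ is smoothly isomorphic to
$L^{\oplus m}$, with $L$ as in Lemma~\ref{lemma:model}.  Any such isomorphism
turns $\bD_L^{\oplus m}$ into a Cauchy-Riemann type operator on~$E$, which we can
write as $\bD + A_0$ for a zeroth-order term~$A_0$.  By Lemma~\ref{lemma:model},
$\widetilde{\bD} + \widetilde{A}_0$ is invertible.

\textsl{Step~2: cutting off.}
Let $\beta : \Sigma \to [0,1]$ be a smooth function that vanishes near~$Z$, and
put $A := \beta A_0$.  Since $W^{1,p}$ embeds into~$C^0$, we have
$$
\| (\widetilde{A}_0 - \widetilde{A})\eta \|_{L^p} \le
c\, \| 1 - \beta \|_{L^p}\, \| \eta \|_{W^{1,p}}
$$
with $c$ independent of $\beta$ and~$\eta$.  As $Z$ is finite,
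$\| 1 - \beta \|_{L^p}$ can be made arbitrarily small.  We may therefore choose
$\beta$ so that $\widetilde{\bD} + \widetilde{A}$ is invertible.

\textsl{Step~3: the segment.}
The inclusion $W^{1,p} \hookrightarrow L^p$ is compact, so
$\mathbf{K} := (\widetilde{\bD} + \widetilde{A})^{-1}\widetilde{A}$ is a compact
operator on~$W^{1,p}$, and
$$
\widetilde{\bD} + \tau\widetilde{A} =
(\widetilde{\bD} + \widetilde{A}) \big( 1 - (1-\tau)\mathbf{K} \big).
$$
For $\tau \in [0,1)$, this has a kernel only if $1/(1-\tau)$ is an eigenvalue
of~$\mathbf{K}$.  A compact operator has only finitely many eigenvalues in
$[1,\infty)$, which proves the proposition.
\qed

\appendix

\section{The implicit function theorem}
\label{sec:IFT}

Lemma~\ref{lemma:IFT} is standard and does not involve covers; compare
\cite[Lemma~1.1(b)]{IP18}.  We include a proof because we use it in the
$C^\infty$-topology.

\begin{proof}[Proof of Lemma~\ref{lemma:IFT}]
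Fix $(J_0,j_0,u_0) \in \xX$, and realize $N := N_{u_0}$ as a complex complement
of~$T_{u_0}$.  The exponential map is a local diffeomorphism near the
zero-section of~$N$, and we use it to pull back almost complex structures
from~$M$.  Every map close to $u_0$ can be reparametrized as $\exp\eta$ for a
small section $\eta$ of~$N$.  Along such a section, $TN$ is the direct sum of
$\im d\eta$ and the vertical bundle.  Accordingly we write
$$
J \circ d\eta = d\eta \circ a + c, \qquad
a : T\Sigma \to T\Sigma, \quad c : T\Sigma \to N,
$$
where $a$ and $c$ depend smoothly and pointwise on $\eta$, $d\eta$ and~$J(\eta)$.
Let $F(J,\eta)$ be the $(0,1)$-part of $c \circ j_0$ with respect to $j_0$
and~$J_0$.  It vanishes whenever $\exp\eta$ parametrizes a $J$-holomorphic curve,
since then $c = 0$.  At $(J_0,0)$ we have $a = j_0$ and $c = 0$, and the
derivative of $c$ in the direction $\xi \in \Gamma(N)$ is the normal part of
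$$
(\nabla_\xi J_0) \circ du_0 + J_0 \circ \nabla\xi - \nabla\xi \circ j_0.
$$
Composing with $j_0$ and comparing with \eqref{eqn:Du}, we find that
$\partial_\eta F(J_0,0) = \bD^N_{u_0}$.

For each $\ell \ge 1$, $F(J,\cdot)$ is a $C^1$ map from the $C^1$-small sections
in $W^{\ell+1,p}$ to $W^{\ell,p}$, and both $F$ and $\partial_\eta F$ are
continuous in $(J,\eta)$.  Apply the implicit function theorem with $\ell = 1$
and with $J$ as a parameter.  It gives open neighborhoods $\oO$ of $J_0$ and
$\wW \subset W^{2,p}$ of $0$ such that, for each $J \in \oO$, the map
$F(J,\cdot)$ has a unique zero $\eta_J \in \wW$, and $\partial_\eta F(J,\eta_J)$
is elliptic and invertible.  Choose $\vV$ so small that every $(J,j,u) \in \vV$
has $J \in \oO$ and has $u$ equal to a reparametrization of $\exp\eta$ with
$\eta \in \wW$.  Then necessarily $\eta = \eta_J$.

For such a triple $\eta_J$ is smooth, so by elliptic regularity
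$\partial_\eta F(J,\eta_J) : W^{\ell+1,p} \to W^{\ell,p}$ is invertible for
every~$\ell$.  The implicit function theorem at $(J,\eta_J)$ in these spaces,
together with uniqueness in~$\wW$, shows that $\eta_{J_k} \to \eta_J$ in every
$W^{\ell+1,p}$ when $J_k \to J$.  Hence $u_k \to u$ in $C^\infty$ after
reparametrization.  The maps are immersions, so $j_k = u_k^*J_k$ then converges
to $j = u^*J$ as well.
\end{proof}

\end{document}
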